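\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bz}{{\bf z}}

\begin{document}

\title{Entanglement Dimension of a Non-local Optical Vortex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smallest Schmidt rank with which an analytic two-photon wave function can carry a non-local vortex of charge $m\neq0$. It is $\lceil |m|/2\rceil+1$, except for $|m|=2$, where it is three. For large charge this is half the rank of the Laguerre-Gaussian vortex. We also show that the charge bounds the Schmidt number of mixed states, and find the exact coherence threshold above which a phase winding implies entanglement.
\end{abstract}

\pacs{42.50.Tx,42.50.Dv,03.65.Ud}
\maketitle

Phase singularities are a general feature of wave fields \cite{nye}, and the modes that contain them have long been used to study the spatial entanglement of photons \cite{mair,review}. A singularity can also belong to a photon pair as a whole. Gomes \emph{et al.} observed a vortex of unit charge in a plane spanned by one coordinate of each photon, and noted that a pure state with such an isolated singularity must be entangled \cite{gomes09}. Later work showed how to prepare non-local vortices of any order \cite{gomes11}, and demonstrated entangled vortex links \cite{romero} and non-local skyrmions \cite{ornelas}. Singularities of arbitrary charge have recently been predicted in the plane of the two propagation distances, and again shown to exclude product states \cite{jinushi}. This argument draws the same conclusion from every charge, and assumes purity. Quantitative results are available for particular families. The Schmidt decomposition of Laguerre-Gaussian (LG) vortices is known \cite{agarwal,stoklasa}, and $|Q|+1$ eigenmodes were found numerically to suffice for a density-matrix skyrmion of charge $Q$ \cite{kam}. Entanglement dimension can also be certified by the fidelity with a reference state \cite{terhal,mishra}. To our knowledge, the dimension required by the vortex charge alone has not been determined.

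Here we find this dimension for every charge, by proving a bound and constructing states that attain it. It follows that a down-conversion source with a Hermite-Gaussian (HG) pump of order $n\geq2$ can yield a vortex of charge $2n$, twice that given by mode conversion, and no more. We then remove the assumption of purity. All results are theoretical.

Let $x$ be a dimensionless transverse position or wave vector of photon 1, and $y$ one of photon 2. The Schmidt rank $r$ of a wave function is the least number of terms in an expansion $\psi=\sum_k f_k(x)g_k(y)$. A non-local vortex is an isolated zero of $\psi$, which we place at the origin, around which the phase changes by $2\pi m$. We take $\psi$ to be real-analytic near the origin. This holds for finite superpositions of HG modes, and for all band-limited fields, such as those that have crossed finite apertures in the conjugate planes.

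The standard example comes from spontaneous parametric down-conversion (SPDC). Let $u_n$ be the normalized HG functions. A pump $u_n$ and a Gaussian phase matching function of equal width give \cite{review,gomes11,beijersbergen}
\begin{equation}
u_n\Big(\frac{x+y}{\sqrt2}\Big)u_0\Big(\frac{x-y}{\sqrt2}\Big)
=\sum_{k=0}^n\sqrt{\frac{\binom nk}{2^n}}\,u_{n-k}(x)u_k(y).
\label{eq:spdc}
\end{equation}
A Fourier transform of photon 2 multiplies the terms by $i^k$ and produces the LG mode $(x+iy)^ne^{-(x^2+y^2)/2}$, of charge $n$ and rank $n+1$. One might therefore expect $|m|\leq r-1$ in general. We will show that the correct relation is
\begin{equation}
|m|\leq
\begin{cases}
0, & r=1,\\
1, & r=2,\\
2r-2, & r\geq3,
\end{cases}
\label{eq:main}
\end{equation}
and that every charge it allows is realized by a finite superposition of HG modes of rank at most $r$.

Let us first prove the bound. Write $\Var h=\int|d\arg h|$ for the total phase variation of $h$ along a path. We use Voorhoeve's form of Rolle's theorem \cite{voorhoeve,khovanskii}: on an interval where $h$ and $h'$ have no zeros,
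\begin{equation}
\Var h\leq\Var h'+\pi .
\label{eq:rolle}
\end{equation}
To see this, let $\alpha=|\mathrm{Arg}(h'/h)|\in[0,\pi]$. Wherever $(\arg h)'=\mathrm{Im}(h'/h)$ is nonzero, it has the sign of $\mathrm{Arg}(h'/h)$. Thus $|(\arg h)'|\leq|(\arg h')'|-\alpha'$ almost everywhere, and integration gives Eq.~\eqref{eq:rolle}.

We iterate this inequality, as is done in counting zeros of solutions of differential equations \cite{voorhoeve,roitman}. Let $V$ be an $r$-dimensional complex space of functions of $y$, analytic near $0$, and let $\eta>0$. We claim that for small enough $\epsilon$, almost every $g\in V$ has no zero on $(0,\epsilon]$ and obeys there
\begin{equation}
\Var g\leq\pi(r-1)+\eta .
\label{eq:half}
\end{equation}
Choose $g_0\in V$ with the lowest order of vanishing at $0$. It is a power of $y$ times a nonvanishing analytic function, so $\Var g_0<\eta/2$ for small $\epsilon$. This settles $r=1$. For $r>1$, the ratio $h=g/g_0$ is analytic, and $g\mapsto h'$ maps $V$ linearly onto a space of dimension $r-1$. By induction, for almost every $g$ the derivative $h'$ has no zero and $\Var h'\leq\pi(r-2)+\eta/2$. Almost every $h$ also has no zero, because adding $cg_0$ to $g$ translates the curve $h([0,\epsilon])$ by $c$, and this curve has zero area. Equation \eqref{eq:rolle} and $\Var g\leq\Var h+\Var g_0$ now give Eq.~\eqref{eq:half}. The same holds on $[-\epsilon,0)$.

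Next, let $\chi(x,y)$ be analytic, of rank at most $r$, and not identically zero on either axis. Its sections $\chi(x,\cdot)$ span a space $V$ of dimension at most $r$, almost every element of which is nonzero at $y=0$. Let $\Gamma$ be the boundary of the thin rectangle $|x|\leq\delta$, $|y|\leq\epsilon$. We first take $\epsilon$ so small that Eq.~\eqref{eq:half} applies and $\chi(0,\pm\epsilon)\neq0$. We then take $\delta$ so small that the sides $y=\pm\epsilon$ contain no zero and contribute negligibly to the variation. The other two sides consist of four half-intervals. Hence, for any prescribed $\eta>0$ and almost every sufficiently small $g\in V$, the function $\chi(x,y)+g(y)$ has no zero on $\Gamma$ and
\begin{equation}
\Var_\Gamma(\chi+g)\leq4\pi(r-1)+\eta .
\label{eq:loop}
\end{equation}
For $\chi=\psi$, a small $g$ does not change the winding number, so the left side is at least $2\pi|m|$. Therefore $|m|\leq2r-2$.

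For $r=2$ we must still exclude $|m|=2$. Choose a small $x_0\neq0$, so that $\psi(x_0,0)\neq0$. The sections at $x_0$ and $0$ are independent, so $\psi=f_1(x)\psi(x_0,y)+f_2(x)\psi(0,y)$ with $f_1(0)=0$ and $f_2(0)=1$. Division by the nonvanishing factor $f_2(x)\psi(x_0,y)$ leaves $a(x)+b(y)$, with $a(0)=b(0)=0$. Draw a rectangle whose sides lie where $|a|$ and $|b|$ first reach a common small value. On a side of constant $x$ we have $|b/a|\leq1$ and $1+b/a\neq0$, so $\mathrm{Re}(1+b/a)>0$ and the phase changes by less than $\pi$. The other sides behave in the same way. The total is less than $4\pi$, which completes the proof of Eq.~\eqref{eq:main}.

Let us now construct the optimal vortices. Since LG modes cover $|m|\leq2$, and complex conjugation reverses the charge, it is enough to obtain $|m|=2n-1$ and $|m|=2n$ with rank $n+1$ for each $n\geq2$. We work with polynomials, because a factor $e^{-(x^2+y^2)/2}$ changes neither rank nor charge. The order of a polynomial will mean the lowest total degree in it, and $A_0$ and $R_0$ will denote the lowest homogeneous parts of $A$ and $R$.

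We start from a real polynomial $A=\sum_{k=0}^nF_k(x)G_k(y)$ in which each product has order $m>0$, and for which $A_0$ vanishes on $m$ distinct real lines. The idea is to give each factor an imaginary part of higher order, which costs no rank. Write $U\equiv U'$ when $U-U'$ is a sum of terms $F_k(x)v(y)$ and $u(x)G_k(y)$, with real polynomials $u,v$. Suppose that $wA\equiv R$ for real polynomials $w$ and $R$, that is,
\begin{equation}
wA-R=\sum_k\big[\tilde F_k(x)G_k(y)+F_k(x)\tilde G_k(y)\big].
\label{eq:tangent}
\end{equation}
Then
\begin{equation}
\Phi=\sum_{k=0}^n(F_k+i\tilde F_k)(G_k+i\tilde G_k)
\label{eq:Phi}
\end{equation}
has rank at most $n+1$. With $S=\sum_k\tilde F_k\tilde G_k$,
\begin{equation}
\mathrm{Re}\,\Phi=A-S,\qquad
\mathrm{Im}\,\Phi-w\,\mathrm{Re}\,\Phi=-R+wS.
\end{equation}
Assume that (i) $R_0$ is nonzero and alternates in sign on the $2m$ consecutive nodal rays of $A_0$, and (ii) $S$ has higher order than $A$, and $wS$ has higher order than $R$. Subtracting $w\,\mathrm{Re}\,\Phi$ from $\mathrm{Im}\,\Phi$ changes neither zeros nor winding numbers. Nor does rescaling the two components by positive constants. By (ii), these operations bring $\Phi$ on a shrinking circle uniformly close to $A_0-iR_0$ on the unit circle. By (i), this curve avoids zero and crosses the imaginary axis $2m$ times, always in the same sense of rotation. Thus $\Phi$ has an isolated zero of charge $\pm m$.

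For odd $m=2n-1$, let $E$ be a real polynomial of degree $n-1$ with distinct positive roots, and set $p(t)=E(t^2)+\tau t^m$. For small real $\tau\neq0$, the $2n-2$ simple real roots of $E(t^2)$ persist and one large real root appears. These $m$ roots $t_j$ have distinct squares, since $p(t)-p(-t)=2\tau t^m$ and $p(0)\neq0$. We can therefore find $q$ of degree less than $m$ with $q(t_j^2)=p'(t_j)$. Take
\begin{equation}
A=x^mp(y/x),\quad R=x^{2m+1}q(y^2/x^2),\quad w=0 .
\end{equation}
The $n+1$ monomials of $A$ include among their factors $x,x^3,\dots,x^m$ and $1,y^2,\dots,y^{m-1}$. In each monomial $x^{2m+1-2k}y^{2k}$ of $R$, one of the two factors is on this list, so $R\equiv0$. Condition (i) holds because $p'(t_j)$ alternates and both $m$ and the degree of $R$ are odd. Condition (ii) holds because $S$ has order at least $3m+2$. A simple example of the same kind, with $R$ of lower degree, is
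\begin{equation}
\Phi=y^3+(36x^3+350ix^5)-7(x+15ix^3)(y^2-iy^4).
\end{equation}
Its real part begins with $(y+2x)(y-3x)(y-6x)$, and its imaginary part is $7x(y^2-5x^2)(y^2-10x^2)$. It has $|m|=3$ and rank three, whereas the LG vortex needs rank four.

For even $m=2n$ we use nodal lines in mirror pairs, and a nonzero multiplier $w$. When $n=2$, let $e(t)=t^4+t^5$ and $A=e(x)-3x^2y^2+e(y)$. The factors on each side are $1$, $t^2$ and $e(t)$. Discarding the terms that contain them, we find
\begin{align}
x^2e(y)A&\equiv-3x^4y^2e(y)\equiv3x^5y^2e(y),\nonumber\\
x^5y^2A&\equiv3x^7y^5+x^5y^2e(y).
\end{align}
Thus $w_1=x^2e(y)-3x^5y^2$ gives $w_1A\equiv-9x^7y^5$, and $w=w_1(x,y)-w_1(y,x)$ gives $R=-9x^5y^5(x^2-y^2)$. This changes sign from each octant of the plane to the next. Each octant contains one nodal ray $y^2/x^2=(3\pm\sqrt5)/2$ of $A_0$, so (i) holds.

When $n\geq3$, let $\sum_kc_ks^k$ be monic of degree $n$ with distinct positive roots, so that no $c_k$ vanishes. Take $A=\sum_{k=0}^nc_kf_{n-k}(x)g_k(y)$, where
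\begin{equation}
f_j=x^{2j}(1+a_jx),\qquad g_k=y^{2k}(1+b_ky).
\end{equation}
We choose $a_0=a_1=0$, $a_2=1$, and
\begin{align}
a_j&=a=1+(n-1)c_{n-1}^2/c_{n-2}\quad(j\geq3),\nonumber\\
b_k&=k(k-2)\quad(k<n),\qquad b_n=n^2-6n+4 .
\end{align}
For indices up to $n$ we have $x^2f_j=f_{j+1}+(a_j-a_{j+1})x^{2j+3}$ and $y^{2l}g_k=g_{k+l}+(b_k-b_{k+l})y^{2k+2l+1}$. Since $b_0=b_2$ and $b_{n-2}-b_n=4$, it follows that
\begin{align}
x^2y^4A\equiv{}&-c_{n-1}x^5y^4g_{n-1}+4(1-a)c_{n-2}x^7y^{2n+1},\nonumber\\
x^5y^2A\equiv{}&x^5y^2g_n+\sum_{k<n}c_k(b_k-b_{k+1})x^5f_{n-k}y^{2k+3}.
\end{align}
Set $w=x^2y^4+c_{n-1}x^5y^2$, and let $R$ be the corresponding combination of the right sides. Here $y^2g_n-y^4g_{n-1}=(1-2n)y^{2n+3}$, and $b_k-b_{k+1}=1-2k$ for $k\leq n-2$. The coefficient of $x^7y^{2n+1}$ is $(2n-1)c_{n-1}^2+4(1-a)c_{n-2}=(3-2n)c_{n-1}^2$. Collecting terms,
\begin{align}
R_0&=c_{n-1}x^5y^3\sum_{k=0}^n(1-2k)c_kx^{2n-2k}y^{2k}\nonumber\\
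&=c_{n-1}x^5y^3(A_0-y\,\partial_yA_0).
\end{align}
On a nodal ray this equals $-c_{n-1}x^4y^4(x\,\partial_yA_0)$. By Euler's identity, $x\,\partial_yA_0$ there has the sign of the angular derivative of $A_0$, which alternates. This proves (i). For all $n\geq2$ the discarded terms have order at least $m+6$, so $S$ has order at least $m+12$, while $R$ has order $m+8$. Hence (ii) holds as well, and every case of Eq.~\eqref{eq:main} is attained.

These vortices can be prepared from the state \eqref{eq:spdc}. One sends each of its $n+1$ Schmidt modes to a suitable multiple of a factor in Eq.~\eqref{eq:Phi}, times the Gaussian. After an overall attenuation, this is a passive linear filter on finitely many modes of each photon. It can be built from multiport interferometers \cite{reck} and absorbers, and succeeds with nonzero probability. Since local filters cannot raise the rank, the largest charge obtainable from this source is exactly $2n$ for $n\geq2$. For the first-order pump of Ref.~\cite{gomes09} it is exactly one.

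Let us briefly discuss what the doubling requires. The core must be anisotropic: if the lowest Taylor term $\psi_0$ has a rotationally symmetric modulus, then $r\geq|m|+1$, as for LG modes. Indeed, in this case $\psi_0\propto(x+iy)^j(x-iy)^k$ with $m=j-k$. The polynomial $\psi_0(1,t)$ has a nonzero root of multiplicity at least $|m|$. It must then contain at least $|m|+1$ monomials, for otherwise the conditions $(t\,d/dt)^l\psi_0=0$, $l<|m|$, at that root would form a Vandermonde system with only the zero solution. The number of monomials is the rank of $\psi_0$, which is at most $r$ because $\psi_0$ is a limit of rescaled copies of $\psi$.

The hypotheses of Eq.~\eqref{eq:main} are also needed. The bound concerns a single zero. If $p$ has only simple real roots, the rank-two function $p(y)+ixp'(y)$ has a unit vortex of the same sign at each of them. Moreover, smoothness cannot replace analyticity. With $X=e^{-1/x^2}$, $Y=e^{-1/y^2}$, the step function $\Theta$ and an integer $l$, consider
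\begin{equation}
X^2+Y^2+2\cosh(1)\,\Theta(x)\Theta(y)X^{1-2\pi il}Y^{1+2\pi il}.
\end{equation}
This function is smooth, has rank at most three, and is positive outside the first quadrant. Inside it equals $2XY[\cosh s+\cosh(1)e^{2\pi ils}]$, with $s=\ln(Y/X)$. The bracket has positive real part for $|s|\geq1$. Its second term dominates for $|s|<1$, where it makes $2l$ turns. The charge is thus $2l$, which is unbounded.

We now turn to mixed states. The Schmidt number of $\varrho$ is the least $r$ such that $\varrho$ is a mixture, or a limit of mixtures, of pure states of rank at most $r$. It does not increase under local filters \cite{terhal}. We suppose that each photon is band-limited or occupies finitely many HG modes. Wave functions are then entire, and bounded on each compact complex set by a constant times their norm. Write
\begin{equation}
\varrho=|\phi\rangle\langle\phi|+\sigma,\qquad\sigma\geq0,
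\label{eq:mixed}
\end{equation}
where $\phi$ is unnormalized and the noise $\sigma$ is otherwise arbitrary. Let $P(\bz)=\varrho(\bz,\bz)$ be the coincidence distribution at $\bz=(x,y)$. By the Cauchy-Schwarz inequality, one admissible choice is $\phi(\bz)=\varrho(\bz,\bz_0)/\sqrt{P(\bz_0)}$. In that case $\arg\phi$ and $|\phi|/\sqrt P$ are the shift and the visibility of balanced two-photon fringes between $\bz$ and the reference point $\bz_0$.

We will prove two statements. First, suppose that $\phi$ has nonzero winding around a rectangle with sides parallel to the axes, and that
\begin{equation}
|\phi|^2>P/2
\label{eq:threshold}
\end{equation}
on its perimeter. Then $\varrho$ is entangled. Nothing is assumed about the interior, so the core may be filled with background counts. The constant is optimal, since the equal mixture of the LG modes with $m=\pm1$ is separable and has $|\phi|^2=P/2$. Second, suppose that $\phi$ has a vortex of charge $m$, and let $\kappa=\liminf_{\bz\to0}|\phi|^2/P$ be the coherent fraction at the core. Then the Schmidt number obeys
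\begin{equation}
(4\kappa-1)|m|\leq6r-4,
\label{eq:noisy}
\end{equation}
and for $\kappa=1$ it obeys Eq.~\eqref{eq:main} itself. The entanglement dimension therefore grows linearly with the charge for any fixed $\kappa>1/4$.

Both proofs use the following fact \cite{hjw}. If $\varrho=\sum_\nu|\psi_\nu\rangle\langle\psi_\nu|$ is a finite decomposition, Eq.~\eqref{eq:mixed} implies $\phi=\sum_\nu\lambda_\nu\psi_\nu$ with $\sum_\nu|\lambda_\nu|^2\leq1$. We adjust the phases of the $\psi_\nu$ so that $\lambda_\nu\geq0$. We also scale $\phi$ up until $\sum_\nu\lambda_\nu^2=1$, which can only increase $|\phi|^2/P$. The remainders $\xi_\nu=\psi_\nu-\lambda_\nu\phi$ then satisfy
\begin{equation}
\sum_\nu\lambda_\nu\xi_\nu=0,\qquad\sum_\nu|\xi_\nu|^2=P-|\phi|^2 .
\label{eq:xi}
\end{equation}

For the first statement, note that one pair of opposite sides contributes at least $\pi$ in magnitude to the phase change. Along that pair, the ratio of the values of $\phi$ at facing points turns through at least $\pi$. By continuity there are four points of the perimeter such that $D=\phi(x,y)\phi(x',y')$ and $D'=\phi(x,y')\phi(x',y)$ have a negative real ratio. Evaluation at $x,x'$ and $y,y'$ is a local map to two qubits. If $\varrho$ is separable, its image is a finite mixture of product states $\psi_\nu$, for which
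\begin{equation}
T=\sum_\nu\psi_\nu(x,y)\psi_\nu(x',y')=\sum_\nu\psi_\nu(x,y')\psi_\nu(x',y).
\end{equation}
This is the bilinear identity behind the concurrence \cite{wootters}. By Eq.~\eqref{eq:xi}, $T-D=\sum_\nu\xi_\nu(x,y)\xi_\nu(x',y')$. The Cauchy-Schwarz inequality and Eq.~\eqref{eq:threshold} give $|T-D|<|D|$, and likewise $|T-D'|<|D'|$. These two discs are disjoint, which is a contradiction.

For the second statement, we first reduce to finite dimension. An analytic function with an isolated zero satisfies $|\phi|\geq c|\bz|^N$ nearby, for some $c>0$ and integer $N$ \cite{lojasiewicz}. Truncating the Taylor series at degree $N$ in each variable is a bounded local map. By Cauchy's estimates it changes $\phi$ and $\sqrt P$ by $O(|\bz|^{N+1})$, so it preserves $m$ and $\kappa$. We may thus assume that $\varrho$ is a finite mixture of polynomials $\psi_\nu$ of rank at most $r$. If $\kappa=1$, Eq.~\eqref{eq:xi} gives $\xi_\nu/\phi\to0$. Any $\psi_\nu$ with $\lambda_\nu>0$ then has a vortex of charge $m$, and Eq.~\eqref{eq:main} follows.

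For general $\kappa$ and $m\neq0$, write each $\psi_\nu$ as a monomial times a polynomial $\chi_\nu$ divisible by neither $x$ nor $y$. Choose a loop $\Gamma$ on which $|\phi|^2/P>\kappa-\eta$ and Eq.~\eqref{eq:loop} applies to every $\chi_\nu$. Perturb the $\chi_\nu$ as in that equation, and redefine $\phi=\sum_\nu\lambda_\nu\psi_\nu$ and $P=\sum_\nu|\psi_\nu|^2$. Small perturbations preserve the strict inequality and the winding. The phase $\beta_\nu$ of $\psi_\nu$ now varies by at most $4\pi(r-1)+\eta$, apart from at most four jumps of $\pi$ where $\Gamma$ crosses the axes. Let $\theta=\arg\phi$ and $\cos_+t=\max(\cos t,0)$. From $|\phi|=\sum_\nu\lambda_\nu|\psi_\nu|\cos(\theta-\beta_\nu)$ and the Cauchy-Schwarz inequality,
\begin{equation}
\kappa-\eta\leq\sum_\nu\lambda_\nu^2\cos_+^2(\theta-\beta_\nu)\quad\text{on }\Gamma .
\label{eq:cs}
\end{equation}
The function $K(t)=\int_0^t(\cos_+^2s-\frac14)\,ds$ has period $2\pi$. It satisfies $|K'|\leq3/4$, $|K''|\leq1$ and $|K(t+\pi)-K(t)|\leq\pi/4$. Orient $\Gamma$ so that $\theta$ gains $2\pi|m|$, and pick $M$ successive points between which $\theta$ advances by $\Delta=2\pi|m|/M$. The increments of $K(\theta-\beta_\nu)$ around the loop sum to zero. Changing first $\theta$ and then $\beta_\nu$ in each step $j$, we obtain
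\begin{align}
\Delta\sum_jK'(\theta_j-\beta_{\nu j})\leq{}&\tfrac12M\Delta^2\nonumber\\
&+\tfrac34[4\pi(r-1)+\eta]+\pi .
\end{align}
We average over $\nu$ with weights $\lambda_\nu^2$, use Eq.~\eqref{eq:cs}, and let $M\to\infty$ and $\eta\to0$. The result is $2\pi|m|(\kappa-\frac14)\leq\pi(3r-2)$, which is Eq.~\eqref{eq:noisy}.

The two statements make different demands on an experiment. Equation \eqref{eq:threshold} asks for a fringe visibility above $1/\sqrt2$ on a loop of finite size. Interference must be measured on both photons, since data in which one photon is always detected in the same basis can be reproduced by a separable state. Equation \eqref{eq:noisy} is informative only if the noise vanishes at the core as fast as the signal, and we do not claim that it is optimal for $\kappa<1$. The optimal states \eqref{eq:Phi} are very dark along the nodal rays of $A_0$, so resolving their cores would be demanding.

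In conclusion, a non-local vortex of charge $m\neq0$ requires Schmidt rank $\lceil|m|/2\rceil+1$, or three if $|m|=2$, and this rank is sufficient. The same law holds for mixed states with a coherent core, and a linear bound survives partial coherence. The arguments use only the analyticity of the wave function, so they apply equally to the quadratures of two field modes and to the motion of two trapped particles. It remains open how large the success probability of the charge-doubling filters can be made.

\end{document}
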